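# Finitely many traces decide the multisummability of formal solutions of nonlinear PDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\hat u(t,x,y)$ be a formal power series solution in $t$ of an analytic system of partial differential equations. Assume that $x=0$ is non-characteristic for the Newton polygon of the linearized system. We prove that $\hat u$ is multisummable if and only if the right-hand side and an explicit number of traces $\partial_x^q\hat u|_{x=0}$ are multisummable. The system may be fully nonlinear. The dimension, the number of slopes, the levels and the multidirection are arbitrary. For scalar linear equations none of the traces can be omitted.

## 1. Introduction

### 1.1. The problem and previous results

Formal solutions of analytic ordinary differential equations are multisummable [Br, RS]. This fails already for the heat equation [LMSc], so for PDEs one needs a criterion.

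For variable coefficients, the main necessary and sufficient condition is the *trace criterion*: the solution is $k$-summable if and only if the inhomogeneity and finitely many traces on $x=0$ are. Balser and Loday-Richaud [BL] proved it for the heat equation with variable conductivity. Remy extended it to linear integro-differential equations [R1], to nonlinear equations in two variables with one positive slope [R2], and in 2026 to linear systems in two variables [R3]. Lastra, Michalik and Suwińska [LMS] treated moment integro-differential equations with one positive slope. These results concern a single level $k$, fixed by the equation.

When the Newton polygon has several slopes, several levels occur, as for $(\partial_t-\partial_x^2)(\partial_t-\partial_x^3)$. Multisummability results are known for the following special classes:

- constant coefficients [B2, Mi], including singular perturbation problems [KM];
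- linear equations with coefficients depending only on $t$ [TY];
- perturbations of ordinary differential equations [O1];
- first-order Kowalevskian systems with multisummable right-hand side [O2].

To my knowledge, the trace criterion with several levels and variable coefficients was open even for scalar linear equations in two variables. We prove it for nonlinear systems in any dimension.

### 1.2. Results

Write $z=(x,y)\in\mathbb C\times\mathbb C^{d-1}$, $\partial^\alpha=\partial_z^\alpha$ and $e_1=(1,0,\dots,0)$. A *series* is a formal power series in $t$ whose coefficients are bounded and holomorphic on a common polydisc centred at $0$. All properties of series are understood uniformly on some such polydisc. Unknowns may be vector valued.

Fix $M\ge1$ and put $Ju=(\partial_t^j\partial^\alpha u)_{j+|\alpha|\le M}$. Let the series $\hat u$ solve the square system

$$\hat F(t,z,J\hat u)=\hat f. \tag{1}$$

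Here $\hat F(t,z,U)$ is a series in $t$, for example a convergent one, with coefficients holomorphic near $(0,J\hat u(0,0))$. Put

$$\hat L_{j\alpha}=\frac{\partial\hat F}{\partial U_{j\alpha}}(t,z,J\hat u),\qquad v_{j\alpha}=\operatorname{ord}_t\hat L_{j\alpha}-j .$$

For $\kappa\ge0$, let $\Sigma_\kappa$ be the set of indices $(j,\alpha)$ minimizing $v_{j\alpha}-\kappa(j+|\alpha|)$. These sets are the faces of the Newton polygon. A *slope* is a number $\kappa>0$ for which $j+|\alpha|$ is not constant on $\Sigma_\kappa$.

We assume that the linearization has full order:

- **(H0)** $\hat L_{j\alpha}\ne0$ for some $j+|\alpha|=M$.

We also assume that $x=0$ is *non-characteristic for the polygon*. This means that for each $\kappa\ge0$:

- **(H1)** $\Sigma_\kappa$ contains an index $(a,ne_1)$, its *pivot*, such that $j+|\alpha|\le a+n$ and $|\alpha|\le n$ on $\Sigma_\kappa$.
- **(H2)** The first nonzero $t$-coefficient of $\hat L_{a,ne_1}$ is invertible at $z=0$.
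- **(H3)** If $\kappa>0$, the pivot is the only index in $\Sigma_\kappa$ with $\alpha=ne_1$.

Let $N$ be the largest $n$ occurring in a pivot.

**Theorem 1.** *Let $\mathcal C$ be one of the following classes:*

- *the $(k_1,\dots,k_r)$-summable series in a given admissible multidirection, for any levels $0<k_1<\dots<k_r$;*
- *the Gevrey series of a given order;*
- *the convergent series.*

*Assume (H0)–(H3) and $\hat F\in\mathcal C$. Then*

$$\hat u\in\mathcal C\iff \hat f\in\mathcal C\ \text{ and }\ \partial_x^q\hat u|_{x=0}\in\mathcal C\quad(0\le q<N).$$

*In the multisummable case, the sums satisfy (1).*

The levels need not be slopes. For Cauchy problems the hypotheses take a familiar form.

**Corollary 2.** *Let $\mathcal K\subset\{0,\dots,m-1\}$, let $\Phi$ be holomorphic, and let $\hat u$ solve*

$$\partial_t^m u=\Phi\big(t,z,(\partial_t^j\partial^\alpha u)_{j\in\mathcal K,\ |\alpha|\le p_j}\big)+\hat f$$

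*with holomorphic Cauchy data. Put $p_m=0$, and form the convex hull of the quadrants $\{X\le j+p_j,\ Y\ge-j\}$, $j\in\mathcal K\cup\{m\}$. Suppose that for each vertex $(j+p_j,-j)$ with $j<m$, the matrix $\partial\Phi/\partial(\partial_t^j\partial_x^{p_j}u)$ is invertible at the initial point. Then the conclusion of Theorem 1 holds, with $N$ the largest $p_j$ at a vertex.*

For example, consider $u_{tt}=b_1u_{txxx}+b_2u_{xxxxx}+b_3$, where the $b_i$ are holomorphic in $(t,x,u,u_t,u_x)$ and $b_1b_2\neq0$ at the initial point. The slopes are $1/2$ and $1$, and five traces decide multisummability.

**Corollary 3.** *Let (1) be a scalar analytic equation satisfying (H0). Suppose that it has the form $\partial_tu=\Phi(t,z,(\partial^\alpha u)_\alpha)+\hat f$, or contains no $t$-derivatives (a singular perturbation problem). Then Theorem 1 applies at every base point outside a proper analytic subset, in generic linear coordinates.*

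Section 6 shows that $N$ is optimal and that (H1)–(H3) cannot be dropped. As in the one-level theory, the criterion concerns traces and not Cauchy data. We do not treat moment derivatives.

### 1.3. Method

The key idea of [LMS], which goes back to [BL, R1], is to solve the equation for the dominant space derivative. In the resulting Neumann series, integrations in $x$ pay for derivatives in $t$.

With several slopes, no single derivative dominates. We therefore apply this idea once at each vertex of the polygon. At the vertex between slopes $k<k'$, we invert the pivot on functions exponentially small of order $k$, *modulo* those of order $k'$. The Neumann series now diverges, but it is Gevrey in $t^{k'}$, so it defines a solution in this quotient. The traces not prescribed at that vertex agree automatically, by the relative Watson lemma.

Level-by-level lifting comes from the ODE theory [MR, RS]. Goursat problems attached to Newton polygons were studied for formal Gevrey series by Miyake [My]. Our norms are modelled on those for analytic symbols [BK].

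## 2. Reduction to a local problem

A *box* at $\vartheta\in\mathbb R$ is the product of a sector $\{0<|t|<\rho,\ |\arg t-\vartheta|<\eta\}$ and a polydisc centred at $0$. Let $\mathcal A$ be the sheaf, on $\mathbb R$ or on $\mathbb T=\mathbb R/2\pi\mathbb Z$, of germs of holomorphic functions on boxes having a uniform asymptotic power series in $t$. Define subsheaves $\mathcal E_k$ as follows:

- $\mathcal E_0$ consists of the germs with zero expansion.
- For $0<k<\infty$, $\mathcal E_k$ consists of the germs that are $O(e^{-\varepsilon|t|^{-k}})$ for some $\varepsilon>0$.
- $\mathcal E_\infty=0$.

Each $\mathcal E_k$ is stable under differentiation and under multiplication by powers of $t$ and by bounded holomorphic functions. Hence traces, and the expression $F[u]:=F(t,z,Ju)$, are well defined modulo $\mathcal E_k$.

By the Borel–Ritt theorem, a series $\hat u$ defines a section $u^{(-1)}\in\Gamma(\mathbb T,\mathcal A/\mathcal E_0)$. Fix data

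$$0=k_0<k_1<\dots<k_{r+1}\le\infty,\qquad \mathbb T=I_0\supset I_1\supset\dots\supset I_r .$$

Each $I_i$ is either $\mathbb T$ or a compact interval of $\mathbb R$ of length at least $\pi/k_i$. Sections over $\mathbb T$ restrict to intervals by pull-back. The associated class $\mathcal C$ consists of the series for which there are sections

$$u^{(i)}\in\Gamma(I_i,\mathcal A/\mathcal E_{k_{i+1}}),\qquad u^{(i)}\equiv u^{(i-1)}\bmod\mathcal E_{k_i}\qquad(0\le i\le r). \tag{2}$$

We use the following standard facts [MR, L, B1].

1. For $r=0$, $\mathcal C$ is the Gevrey class of order $1/k_1$, or the convergent class if $k_1=\infty$.
2. For $k_{r+1}=\infty$ and $I_i=[\vartheta_i-\frac{\pi}{2k_i},\vartheta_i+\frac{\pi}{2k_i}]$, condition (2) is the Malgrange–Ramis definition of multisummability in the multidirection $(\vartheta_i)$. The sum is $u^{(r)}$.
3. If $0\le k<k'\le\infty$, then
$$\Gamma(I,\mathcal E_k/\mathcal E_{k'})=0 \tag{3}$$
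for $I=\mathbb T$ (by the Ramis–Sibuya theorem). If $k>0$, the same holds for every compact interval $I$ of length at least $\pi/k$ (the relative Watson lemma).

The version of (3) with parameters follows from the scalar one. By compactness, a section is represented by finitely many functions $w$ with values in one Banach space $X$ of bounded holomorphic functions. For $k'<\infty$ and a fixed closed subsector, the closed sets
$$\{\phi\in X^*:|\phi(w(t))|\le p\,e^{-|t|^{-k'}/p}\text{ for all }t\},\qquad p\ge1,$$
cover $X^*$. Baire's theorem then gives a bound in norm. For $k'=\infty$, use the fact that $X^*$ separates points.

The main work is the following local statement.

**Proposition 4.** *Let $0\le k<k'\le\infty$, with no slope in $(k,k')$. Let $(a,ne_1)$ be the pivot of $\Sigma_k$. Let $u,F$ be germs at a direction $\vartheta$ with expansions $\hat u,\hat F$, and put $P(w)=F[u+w]-F[u]$.*

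*(i) For each $g\in\mathcal E_k$ there is $w\in x^n\mathcal E_k$ with $P(w)-g\in\mathcal E_{k'}$.*

*(ii) If $w\in x^n\mathcal E_k$ and $P(w)\in\mathcal E_{k'}$, then $w\in\mathcal E_{k'}$.*

**Proof of Theorem 1 from Proposition 4.** We treat every class defined by (2). If $\hat u\in\mathcal C$, the sections $F^{(i)}[u^{(i)}]$ and the traces of $u^{(i)}$ prove necessity.

For sufficiency, note that inserting a level $\kappa\in(k_i,k_{i+1})$, with the set $I_i$ repeated, does not change $\mathcal C$. So we may assume that no interval $(k_i,k_{i+1})$ contains a slope.

Let $F^{(i)},f^{(i)},\varphi_q^{(i)}$ be the sections (2) of $\hat F$, $\hat f$ and the traces. We construct $u^{(i)}$ satisfying (2) and

$$F^{(i)}[u^{(i)}]=f^{(i)},\qquad \partial_x^qu^{(i)}|_{x=0}=\varphi_q^{(i)}\quad(q<N). \tag{4}$$

For $i=-1$, (4) holds by definition. Assume it for $i-1$. Put $k=k_i$ and $k'=k_{i+1}$, and let $n$ be as in Proposition 4.

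Fix $\vartheta\in I_i$ and representatives $F,f,\varphi_q$ of $F^{(i)},f^{(i)},\varphi^{(i)}_q$ at $\vartheta$. Choose a representative $u$ of $u^{(i-1)}$. After adding a polynomial in $x$ with coefficients in $\mathcal E_k$, we may assume that its first $n$ traces are $\varphi_0,\dots,\varphi_{n-1}$.

Apply (i) with $g=f-F[u]$. Then $u+w$ lifts $u^{(i-1)}$, and it satisfies the equation and the first $n$ trace conditions modulo $\mathcal E_{k'}$.

Such a lift is unique modulo $\mathcal E_{k'}$. Indeed, given two lifts, change one by an element of $\mathcal E_{k'}$ so that their first $n$ traces coincide, and apply (ii). A lift at $\vartheta$ is also a lift at nearby directions. The local lifts therefore glue to a section $u^{(i)}$ over $I_i$.

For $n\le q<N$, the difference $\partial_x^qu^{(i)}|_{x=0}-\varphi_q^{(i)}$ lies in $\Gamma(I_i,\mathcal E_k/\mathcal E_{k'})$ by the induction hypothesis. It vanishes by (3). This proves (4) and the theorem. ∎

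## 3. A normal form

Sections 3–5 prove Proposition 4. After rotating $t$, assume $\vartheta=0$. Put $\theta=t\partial_t$.

To a monomial $t^\mu\theta^j\partial^\alpha$ with $j+|\alpha|\le M$, attach its *excess* $\delta=j+|\alpha|-a-n$. We consider four types:

- **(A)** $\delta\le0$, $\mu=k\delta$, $|\alpha|\le n$ and $\alpha_1<n$.
- **(B)** $k=\mu=0$, $\alpha=ne_1$ and $j<a$.
- **(C)** $\delta\le0$ and $\mu>k\delta$.
- **(D)** $\delta>0$, $k'<\infty$ and $\mu\ge k'\delta$.

**Lemma 5.** *Let $L=\sum L_{j\alpha}\partial_t^j\partial^\alpha$, where $L_{j\alpha}\in\mathcal A$ has expansion $\hat L_{j\alpha}$. On a small box,*

$$(t^{-a}L_{a,ne_1})^{-1}L=\theta^a\partial_x^n+\sum b(t,z)\,t^\mu\theta^j\partial^\alpha .$$

*The sum is finite, each $b$ is bounded and holomorphic, and each monomial has one of the types (A)–(D).*

**Proof.** Put $v=v_{a,ne_1}$. By (H2), the inverse on the left exists and is $O(t^{-v})$.

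The pivot has the largest total order in $\Sigma_k$, and $(k,k')$ contains no slope. So the pivot belongs to $\Sigma_\kappa$ for every finite $\kappa\in[k,k']$. If $k'=\infty$, then $a+n=M$ by (H0).

Consider an index $(j_0,\alpha)$ with excess $\delta_0$, and put $\mu=v_{j_0\alpha}-v$. Then $\mu\ge\kappa\delta_0$ for all these $\kappa$. If $\hat L_{j_0\alpha}=0$, take instead any sufficiently large $\mu$.

Expanding $t^{j_0}\partial_t^{j_0}$ in powers of $\theta$ gives monomials with $j\le j_0$, hence $\delta\le\delta_0$. If $\delta>0$, the type is (D). If $\delta\le0$ and $\mu>k\delta$, it is (C).

Otherwise $\mu=k\delta=k\delta_0$. Then $(j_0,\alpha)\in\Sigma_k$, so $|\alpha|\le n$. If $\alpha_1<n$, the type is (A). If $\alpha=ne_1$, then $j\le j_0\le a$, and $j=a$ gives the leading term. For $k>0$ we have $j=j_0=a$ by (H3). For $k=0$ and $j<a$, the type is (B). ∎

Choose an integer $K\ge0$ so large that every $t^K\theta^j\partial^\alpha$ with $j+|\alpha|\le M$ has type (C) or (D). Put $Vw=(t^K\theta^j\partial^\alpha w)_{j,\alpha}$ and $K'=K+M+|v|$.

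The components of $Jw$ are combinations of those of $t^{-K-M}Vw$, with coefficients polynomial in $t$. Taylor's formula and Lemma 5 therefore turn $P(w)=g$ into

$$\theta^a\partial_x^nw+\sum b\,t^\mu\theta^j\partial^\alpha w+\sum_{|p|\ge2}Q_p(t,z)\,(t^{-K'}Vw)^p=g. \tag{5}$$

Here $g\in\mathcal E_k$ has been renamed, $p$ is a multi-index, and $|Q_p|\le C^{|p|}$ on a fixed box.

For part (ii), we apply Lemma 5 to the coefficients $\int_0^1F_{U_{j\alpha}}(t,z,Ju+\sigma Jw)\,d\sigma$, which also have expansions $\hat L_{j\alpha}$. So in (ii) we may assume that $w$ satisfies (5) with all $Q_p=0$ and $g\in\mathcal E_{k'}$.

## 4. Norms in which the pivot dominates

### 4.1. Two auxiliary variables

Choose $\gamma>0$ with $2\gamma\le\mu-k\delta$ for all monomials of type (C) in (5), including those in $V$. Introduce variables $h$ and $\tau$, which stand for $t^{k'}$ and $t^\gamma$. If $k'=\infty$, omit $h$ and all terms involving it. Put

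$$\Theta=\theta+k'h\partial_h+\gamma\tau\partial_\tau .$$

The *lift* of $t^\mu\theta^j\partial^\alpha$ is $\mathsf m\,\Theta^j\partial^\alpha$, where

$$\mathsf m=t^\mu\ \text{ for (A), (B)},\qquad \mathsf m=\tau t^{\mu-\gamma}\ \text{ for (C)},\qquad \mathsf m=h^\delta t^{\mu-k'\delta}\ \text{ for (D)}.$$

The substitution $h=t^{k'}$, $\tau=t^\gamma$ turns each lift back into the original monomial.

Choose $\eta\in(0,1]$ so that the box on which the data are given contains all points $(te^\zeta,z)$ with $0<|t|<\eta$, $|\arg t|<\eta$ and $|\zeta|,|z_i|\le\eta$. Put $R=2/\eta$. We shall choose parameters $A\ge R$, $H\ge1$, $c\ge1$ and $\rho_0\le\eta$. Let
$$S=\{0<|t|<\rho_0,\ |\arg t|<\eta\}.$$

For a positive function $E$ on $(0,\rho_0)$, put $|\psi|_E=\sup_{t\in S}|\psi(t)|/E(|t|)$. Consider formal series

$$G=\sum_{l,m,\beta}G_{lm\beta}(t)\,h^l\tau^m\frac{z^\beta}{\beta!}$$

with coefficients holomorphic on $S$. For $s\in\mathbb Z$, define

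$$\|G\|_{s,E}=\sum_{l,m,i,\beta}\frac{(Ml)!\,(Mm)!\;|\theta^iG_{lm\beta}|_E}{H^l\,A^{\beta_1}R^{\,i+|\beta|-\beta_1}\,(\nu+s)!},\qquad \nu=(M+1)l+Mm+i+|\beta|.$$

We set $p!=1$ for $p<0$. The series of finite norm form a Banach space. We shall often use

$$\frac{(\nu+s+1)!}{(\nu+s)!}=\max(1,\nu+s+1)\ge\frac{\nu+1}{1+|s|}. \tag{6}$$

Below, $\rho^\mu E$ denotes the weight $\rho\mapsto\rho^\mu E(\rho)$.

**Lemma 6.**

*(a) $\|GG'\|_{0,EE'}\le\|G\|_{0,E}\|G'\|_{0,E'}$.*

*(b) $\|t^\mu G\|_{s,\rho^\mu E}\le e^{(1+|s|)|\mu|}\|G\|_{s,E}$ for real $\mu$.*

*(c) If $g$ is holomorphic and $|g(te^\zeta,z)|\le E(|t|)$ for $t\in S$ and $|\zeta|,|z_i|\le\eta$, then $\|g\|_{0,E}\le2^{d+1}$.*

*(d) Put $B=(d+3)^{M+1}\max(A,H)$ and write $G=\sum G_lh^l$. For $t\in S$ and $|\tau|,|z_i|\le1/(2B)$,*

$$|G_l(\tau,t,z)|\le2^{d+1}\|G\|_{0,E}\,E(|t|)\,B^l\,l!.$$

**Proof.** (a) Use Leibniz's rule and the following consequence of Vandermonde's identity:

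$$\binom{Ml}{Ml'}\binom{Mm}{Mm'}\binom{i}{i'}\binom{\beta}{\beta'}\le\binom{\nu}{\nu'} .$$

(b) We have $\theta^i(t^\mu\psi)=t^\mu(\theta+\mu)^i\psi$. So a term of $\|G\|_{s,E}$ with indices $i,\nu$ contributes to the left side with a factor at most

$$\sum_{p\ge0}\binom{i+p}{p}|\mu|^p\frac{(\nu+s)!}{(\nu+p+s)!}\le\sum_{p\ge0}\frac{\big((1+|s|)|\mu|\big)^p}{p!}.$$

Here we used (6) and $i\le\nu$.

(c) Cauchy's inequalities give $|\theta^i\partial^\beta g(\cdot,0)|_E\le i!\,\beta!\,\eta^{-i-|\beta|}$. Also $i!\,\beta!\le\nu!$. Sum the resulting geometric series.

(d) Keep the terms with $i=0$, use $\nu!\le(d+3)^\nu(Ml)!\,l!\,(Mm)!\,\beta!$, and sum over $m$ and $\beta$. ∎

### 4.2. Operator estimates

Fix $\varepsilon>0$. Call a weight *admissible* if

$$E(\rho)=\rho^c\,e^{-\varepsilon\rho^{-k}}E_1(\rho)$$

with $E_1$ positive, bounded and nondecreasing.

An operator $T$ has *order $\omega$ and bound $C_T$* if $\|TG\|_{s+\omega,E}\le C_T\|G\|_{s,E}$ for all admissible $E$. Bounds may depend on $s$, of which only finitely many values are used. Under composition, orders add and bounds multiply. **In this subsection, constants $C$ are independent of $A,H,c,\rho_0$ and $E_1$.**

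Let $\partial_x^{-1}$ be integration from $x=0$. On the coefficient of $h^l\tau^m$, the operator $\Theta$ acts as $\theta+\lambda$, where $\lambda=k'l+\gamma m$. Its inverse is

$$(\theta+\lambda)^{-1}\psi(t)=\int_0^1\sigma^{\lambda-1}\psi(\sigma t)\,d\sigma .$$

This commutes with $\theta$. It is a two-sided inverse on the coefficients of series of finite admissible norm, since these coefficients and their $\theta$-derivatives are $O(t)$.

For $0<\sigma\le1$ we have $\sigma^{-k}-1\ge k\log(1/\sigma)$. Hence $E(\sigma\rho)\le\sigma^{c+\varepsilon k\rho^{-k}}E(\rho)$, and

$$|(\theta+\lambda)^{-1}\psi(t)|\le\frac{|\psi|_E\,E(|t|)}{\lambda+c+\varepsilon k|t|^{-k}}. \tag{7}$$

**Lemma 7.**

*(a) $\partial^\alpha\partial_x^{-n}$ has order $|\alpha|-n$ and bound $CA^{\alpha_1-n}$.*

*(b) $\Theta$ has order $1$ and bound $C$. Its inverse has order $0$ and bound $1/c$.*

*(c) For $\mu\ge0$, $t^\mu$ has order $0$ and bound $C\rho_0^\mu$.*

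*(d) For integers $0\le q\le M$, $t^{-kq}\Theta^{-q}$ has order $0$ and $t^{-kq}$ has order $q$. Both have bound $C$.*

*(e) For integers $|q|\le M$, $\tau\Theta^q$ has order $q$ and bound $C$, and $h\Theta^q$ has order $q-1$ and bound $C/H$.*

**Proof.** (a) Shift the index $\beta$.

(b) Shifting $i$ shows that $\theta$ has order $1$ and bound $R$. For multiplication by $\lambda$, use $\lambda\le C\nu$ and (6). The inverse is estimated by (7).

(c) This follows from Lemma 6(b).

(d) For $k=0$, the first assertion follows from (b). For $k>0$, (7) gives
$$\|\Theta^{-1}G\|_{s,\rho^kE}\le(\varepsilon k)^{-1}\|G\|_{s,E}.$$
The weight $\rho^kE$ is again admissible. Iterate, and apply Lemma 6(b). For the second assertion, write $t^{-kq}=(t^{-kq}\Theta^{-q})\Theta^q$.

(e) By (b), it suffices to treat $\tau\Theta^{-q}$ and $h\Theta^{-q}$ with $0\le q\le M$. Multiplication by $\tau$ raises $m$ by $1$ and $\nu$ by $M$. By (6) and (7), the ratio of a term of $\|\tau\Theta^{-q}G\|_{s-q,E}$ to the corresponding term of $\|G\|_{s,E}$ is at most

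$$\frac{(Mm+M)!}{(Mm)!}\cdot\frac{(\nu+s)!}{(\nu+s+M-q)!}\cdot\frac1{(\lambda+c)^q}\le C\,\frac{(m+1)^M}{(\nu+1)^{M-q}(m+1)^q}\le C .$$

Multiplication by $h$ raises $l$ by $1$ and $\nu$ by $M+1$. For the norm with index $s-q-1$, the same computation applies with $l$ in place of $m$ and an extra factor $1/H$. ∎

**Lemma 8.** *For each lifted monomial, the operator $\mathsf m\,\Theta^{j-a}\partial^\alpha\partial_x^{-n}$ has order $0$. For types (A), (B), (C), (D), its bound is respectively*

$$C/A,\qquad 1/c,\qquad CA^M\rho_0^\gamma,\qquad CA^M/H .$$

**Proof.** Put $Z=\partial^\alpha\partial_x^{-n}$, and recall that $\delta=(j-a)+(|\alpha|-n)$. Apply Lemma 7 to the factorizations

$$\begin{aligned}
\text{(A)}\quad&(t^{k\delta}\Theta^{\delta})\cdot\Theta^{\,n-|\alpha|}\cdot Z,\\
\text{(B)}\quad&\Theta^{-(a-j)},\\
\text{(C)}\quad&t^{\mu-k\delta-\gamma}\cdot t^{k\delta}\cdot(\tau\Theta^{j-a})\cdot Z,\\
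\text{(D)}\quad&t^{\mu-k'\delta}\cdot h^{\delta-1}\cdot(h\Theta^{j-a})\cdot Z.
\end{aligned}$$

In each line the orders add up to zero. ∎

Put
$$\mathbf T=\sum b\,\mathsf m\,\Theta^{j-a}\partial^\alpha\partial_x^{-n},$$
with the sum as in the linear part of (5). By Lemma 6(a) and (c), multiplication by $b$ has norm at most $C$ for $\|\cdot\|_{0,E}$. Choose $A$ large, then $c$ and $H$ large, and finally $\rho_0$ small. Lemma 8 gives

$$\|\mathbf TG\|_{0,E}\le\tfrac12\|G\|_{0,E}\qquad\text{for every admissible }E. \tag{8}$$

This remains true when $\rho_0$ decreases.

Let $\mathbf V$ be the lift of $V$ composed with $\Theta^{-a}\partial_x^{-n}$. By Lemma 8 it is bounded for $\|\cdot\|_{0,E}$, uniformly as $\rho_0$ decreases.

## 5. Proof of Proposition 4

### 5.1. Choice of weight

For $g\in\mathcal E_k$, let $g^*(\rho)$ be the supremum of $|g(te^\zeta,z)|$ over $|t|=\rho$, $|\arg t|<\eta$ and $|\zeta|,|z_i|\le\eta$.

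Before choosing the parameters in (8), fix $\varepsilon>0$ so that $g^*(\rho)e^{\varepsilon\rho^{-k}}$ is *flat*, that is, $O(\rho^p)$ for every $p$. After choosing $c$, put

$$E_1(\rho)=e^{-1/\rho}+\sup_{\sigma\le\rho}\sigma^{-c}e^{\varepsilon\sigma^{-k}}g^*(\sigma).$$

The resulting weight $E$ is admissible and flat, and $\|g\|_{0,E}\le2^{d+1}$. Every holomorphic function that is $O(E(|t|))$ on a box belongs to $\mathcal E_k$.

### 5.2. Existence

With $W=\Theta^{-a}\partial_x^{-n}G$, the lift of (5) reads

$$G=g-\mathbf TG-\sum_{|p|\ge2}Q_p\,(t^{-K'}\mathbf VG)^p. \tag{9}$$

Put $\chi=\sup_{\rho<\rho_0}\rho^{-2K'}E(\rho)$, which tends to $0$ with $\rho_0$. For $|p|\ge2$ we have
$$(\rho^{-K'}E)^{|p|}\le\chi^{|p|-1}E.$$
By Lemma 6, the term of index $p$ in (9) comes from a $|p|$-linear map of norm at most $C_1^{|p|}\chi^{|p|-1}$, with $C_1$ independent of $\rho_0$.

For small $\rho_0$, the nonlinear sum therefore has Lipschitz constant at most $1/4$ on the ball $\|G\|_{0,E}\le2^{d+3}$. By (8), the right side of (9) is a contraction of this ball. Let $G$ be its fixed point.

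The series $W=\sum W_lh^l$ is divisible by $x^n$, and $\|W\|_{0,E}\le\|W\|_{-n,E}<\infty$. Lemma 6(d) gives

$$|W_l(\tau,t,z)|\le C\,E(|t|)\,B^l\,l!.$$

If $k'=\infty$, there is no variable $h$, and $w=W(t^\gamma,t,z)$ solves (5) exactly.

If $k'<\infty$, use the truncated Laplace transform

$$\widetilde W(h,\tau,t,z)=\frac1h\int_0^{1/(2B)}e^{-\xi/h}\sum_lW_l\frac{\xi^l}{l!}\,d\xi,\qquad|\arg h|<\frac\pi4 .$$

The usual Gevrey Borel–Ritt estimate [B1] gives, for all $p\ge0$,

$$\Big|\widetilde W-\sum_{l<p}W_lh^l\Big|\le C\,B_1^p\,p!\,|h|^pE(|t|).$$

By Cauchy's inequalities, the finitely many functions $\Theta^j\partial^\alpha\widetilde W$ satisfy analogous estimates on smaller domains, with $E(2|t|)$ in place of $E(|t|)$. This flat factor absorbs the negative powers of $t$ in the lifted equation. It also makes the argument of the nonlinear term small when $t$ is small.

Uniform Gevrey expansions are preserved by products and by composition with holomorphic functions. So the error obtained by inserting $\widetilde W$ into the lifted equation has a uniform Gevrey-1 expansion in $h$, computed by formal substitution of $W$. This expansion is zero by (9). Indeed, by Lemma 6(d), the series in (9) converges uniformly in each coefficient of $h^l$. The error is therefore $O(e^{-\varepsilon_1/|h|})$ for some $\varepsilon_1>0$.

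On a smaller box, put $w(t,z)=\widetilde W(t^{k'},t^\gamma,t,z)$. Then $w\in x^n\mathcal E_k$, and (5) holds modulo $\mathcal E_{k'}$. This proves (i).

### 5.3. Uniqueness

Now $Q_p=0$ and $g\in\mathcal E_{k'}$. Put $G=\theta^a\partial_x^nw\in\mathcal E_k$. Then $w=\theta^{-a}\partial_x^{-n}G$ and $G+TG=g$, where $T=\sum b\,t^\mu\theta^{j-a}\partial^\alpha\partial_x^{-n}$. Hence, for every integer $p\ge0$,

$$G=(-T)^pG+\sum_{q<p}(-T)^qg. \tag{10}$$

Choose $\varepsilon$ and $E$ as in §5.1, applied to $G$. Regard $G$ and $g$ as series independent of $h$ and $\tau$. Then $\mathbf T^qG$ and $\mathbf T^qg$ are polynomials in $h,\tau$, of degree at most $Mq$ in $h$. The substitution $h=t^{k'}$, $\tau=t^\gamma$ turns them into $T^qG$ and $T^qg$.

If $k'=\infty$, then $g=0$. By (8) and Lemma 6(d), $|G|\le C2^{-p}$ on a fixed box for every $p$. So $G=0$ and $w=0$.

If $k'<\infty$, then for small $\varepsilon'>0$ the function $g$ has finite norm for the admissible weight
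$$E'(\rho)=\rho^c\exp(-\varepsilon\rho^{-k}-\varepsilon'\rho^{-k'}).$$
At a given $t$, take $p=\lfloor|t|^{-k'}/(2BM)\rfloor$. Then

$$\sum_{l\le Mp}l!\,(B|t|^{k'})^l\le\sum_{l\ge0}2^{-l}=2 .$$

By (8), (10) and Lemma 6(d), on a fixed box,

$$|G(t,z)|\le C\,2^{-p}+C\,E'(|t|)\sum_{q<p}2^{-q}.$$

Both terms are exponentially small of order $k'$. Thus $G\in\mathcal E_{k'}$, and integration gives $w\in\mathcal E_{k'}$. This completes the proofs of Proposition 4 and Theorem 1. ∎

## 6. The corollaries and sharpness

**Proof of Corollary 2.** We have $\Sigma_0=\{(m,0)\}$, with the identity as coefficient. For $\kappa>0$,

$$v_{j\alpha}-\kappa(j+|\alpha|)\ge-j-\kappa(j+p_j),$$

with equality for the index $(j,p_je_1)$ at each vertex. So on $\Sigma_\kappa$ we have $|\alpha|=p_j$, and $j$ maximizes $(1+\kappa)j+\kappa p_j$.

Among the maximizers, the smallest $j$ has strictly the largest $p_j$ and strictly the largest $j+p_j$. It is a vertex, and it gives a pivot satisfying (H1)–(H3). The last vertex gives (H0), with $M=\max(j+p_j)$. ∎

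**Proof of Corollary 3.** For the evolution equation, either $\Sigma_\kappa=\{(1,0)\}$, which is its own pivot, or $\Sigma_\kappa$ contains purely spatial indices. Since $v_{0\alpha}\ge0$ and $v_{10}=-1$, these have order at least $2$. For an equation without $t$-derivatives, all indices are spatial.

On a face containing spatial indices, let $n$ be their largest order. The leading $t$-coefficients of those of order $n$ define a nonzero homogeneous symbol $P_\kappa(z,\zeta)$. Conditions (H1)–(H3) hold as soon as $P_\kappa(0,e_1)\neq0$. There are only finitely many such symbols, so this holds at a generic base point in generic linear coordinates. ∎

**Proposition 9 (no trace can be omitted).** *Let $L$ be a scalar linear operator with holomorphic coefficients satisfying (H0)–(H3). Let $k>0$ exceed all slopes, and let $0\le q_0<N$. There is a series $\hat u$ such that $L\hat u$ converges and the traces of order $q<N$, $q\ne q_0$, vanish, but $\hat u$ is not $k$-summable in the direction $0$.*

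**Proof.** The pivot of $\Sigma_\kappa$ belongs to all later faces up to and including that of the next slope. By (H1), $n$ is therefore nondecreasing in $\kappa$. So the pivot of $\Sigma_k$ has $n=N$.

Apply Proposition 4(i) with $k'=\infty$ and $g=-L(x^{q_0}e^{-t^{-k}})$. We obtain $w\in\mathcal E_k$ at the direction $0$, with $Lw=0$ and $w\equiv x^{q_0}e^{-t^{-k}}\bmod x^N$.

For small $\rho$, consider the Cauchy–Heine transform

$$u(t,z)=\frac1{2\pi i}\int_0^\rho\frac{w(\sigma,z)}{\sigma-t}\,d\sigma .$$

It continues to a sector of opening greater than $2\pi$, where it has the expansion
$$\hat u=\sum_p\frac{t^p}{2\pi i}\int_0^\rho w(\sigma,z)\,\sigma^{-p-1}d\sigma.$$
Its two branches differ by $w$. Hence $Lu$ is single valued and bounded near $t=0$, and $L\hat u$ converges.

The stated traces vanish. Up to a nonzero constant factor, the trace of order $q_0$ has coefficients $\Gamma(p/k)+O(C^p)$ for $p\ge1$. Its Borel transform of order $k$ has a logarithmic singularity at $1$. So this trace, and hence $\hat u$, is not $k$-summable in the direction $0$. ∎

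Finally, if one of (H1)–(H3) is dropped, the criterion can fail for *every* finite number of traces.

- **(H1).** The series $\sum p!\,(tx)^p$ solves $\partial_xu=t(t\partial_t+1)^2u$, for which $\Sigma_1$ has no pivot. All its traces are monomials. Its Borel transform is $(1-x\xi)^{-1}$, so in no direction is it $1$-summable uniformly near $x=0$.
- **(H2).** The same series solves $\partial_tu=x(x\partial_x+1)^2u$. Here only (H2) fails.
- **(H3).** For any $q$, the series $x^q\sum(-1)^pp!\,t^{p+1}$ solves $t^2\partial_tu+u=tx^q$. Here only (H3) fails. The first $q$ traces vanish, but the series is not $1$-summable in the direction $\pi$.

## References

[B1] W. Balser, *Formal Power Series and Linear Systems of Meromorphic Ordinary Differential Equations*, Springer, 2000.

[B2] W. Balser, Multisummability of formal power series solutions of partial differential equations with constant coefficients, *J. Differential Equations* 201 (2004).

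[BL] W. Balser, M. Loday-Richaud, Summability of solutions of the heat equation with inhomogeneous thermal conductivity in two variables, arXiv:0902.4843.

[BK] L. Boutet de Monvel, P. Krée, Pseudo-differential operators and Gevrey classes, *Ann. Inst. Fourier* 17 (1967).

[Br] B. L. J. Braaksma, Multisummability of formal power series solutions of nonlinear meromorphic differential equations, *Ann. Inst. Fourier* 42 (1992).

[KM] M. Książkiewicz, S. Michalik, Summability of formal solutions of some singular perturbations problems in differential and moment differential equations, arXiv:2607.01532.

[L] M. Loday-Richaud, *Divergent Series, Summability and Resurgence II*, Lecture Notes in Math. 2154, Springer, 2016.

[LMS] A. Lastra, S. Michalik, M. Suwińska, Summability of formal solutions for a family of generalized moment integro-differential equations, arXiv:2012.12323.

[LMSc] D. A. Lutz, M. Miyake, R. Schäfke, On the Borel summability of divergent solutions of the heat equation, *Nagoya Math. J.* 154 (1999).

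[MR] B. Malgrange, J.-P. Ramis, Fonctions multisommables, *Ann. Inst. Fourier* 42 (1992).

[Mi] S. Michalik, Multisummability of formal solutions of inhomogeneous linear partial differential equations with constant coefficients, *J. Dyn. Control Syst.* 18 (2012).

[My] M. Miyake, Newton polygons and formal Gevrey indices in the Cauchy–Goursat–Fuchs type equations, *J. Math. Soc. Japan* 43 (1991).

[O1] S. Ōuchi, Multisummability of formal power series solutions of nonlinear partial differential equations in complex domains, *Asymptot. Anal.* 47 (2006).

[O2] S. Ōuchi, Cauchy problem in function spaces with asymptotic expansions with respect to time variable, arXiv:2410.17645.

[RS] J.-P. Ramis, Y. Sibuya, A new proof of multisummability of formal solutions of non linear meromorphic differential equations, *Ann. Inst. Fourier* 44 (1994).

[R1] P. Remy, Gevrey order and summability of formal series solutions of certain classes of inhomogeneous linear integro-differential equations with variable coefficients, *J. Dyn. Control Syst.* 23 (2017).

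[R2] P. Remy, Summability of the formal power series solutions of a certain class of inhomogeneous nonlinear partial differential equations with a single level, *J. Differential Equations* 313 (2022).

[R3] P. Remy, Gevrey regularity and summability of the formal solutions in time of some inhomogeneous linear systems of partial differential equations, *Ann. Inst. Fourier*, online first (2026), doi:10.5802/aif.3792.

[TY] H. Tahara, H. Yamazawa, Multisummability of formal solutions to the Cauchy problem for some linear partial differential equations, *J. Differential Equations* 255 (2013).
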